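\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cV}{{\cal V}}
\begin{document}
\title{Regular cosmic strings in conformal dilaton gravity:\\ existence, spin and closed timelike curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stationary cylindrical strings with a regular axis in conformal dilaton gravity coupled to a gauged scalar field, for any non-negative potential that is positive at zero field. The spin-mass relation of global strings extends to a matrix of first integrals for gauged strings. These lead to a classification that needs no boundary condition at infinity. Within the ansatz of Slagter and Duston, every spinning string has closed timelike curves or a curvature singularity at a finite distance. Their Ricci-flat exterior has no regular core that is free of closed timelike curves. We then prove the existence of smooth, complete, asymptotically conical gauged strings, without assuming self-duality or weak gravity. The existence criterion is necessary and sufficient, and it holds whenever the flat-space tension obeys $8G\mu_0<1$. Each of these strings can be made to spin by a null current. The result is geodesically complete, satisfies the dominant energy condition and has no closed timelike curves, but its charge per unit length is infinite. The theorems also hold in the ordinary Einstein--abelian Higgs model.
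\end{abstract}

\section{Introduction}

Rotation about an infinite axis is one of the oldest ways to produce closed timelike curves (CTC's) in general relativity. The simplest example is the thin spinning string, which is surrounded by them \cite{DJH}. A physical string is a vortex of a scalar and a gauge field, so one would like to know whether a smooth vortex can spin and still respect causality.

Slagter and Duston \cite{SD} took up this question in 't~Hooft's conformal dilaton gravity \cite{tH}. They found a spin-mass relation for global strings and an exact spinning exterior, which they joined to a numerical global interior. They concluded that the CTC's can be moved to infinity while the weak energy condition holds. They gave no gauged interior.

Several results bear on the spin. Menotti and Seminara \cite{MS} showed in $2+1$ dimensions that a stationary, rotationally symmetric source obeying the weak energy condition has no CTC's, if infinity is conical and has none. In flat space, time-independent vortices of finite energy carry no electric field \cite{JZ,SY}. Self-dual gravitating vortices do not spin \cite{KK}. Staticity theorems, from Sudarsky and Wald \cite{SW} to the recent criterion of Pan and Wang \cite{PW}, require control of a boundary flux or of boundary values. Such hypotheses are not available here, because the exterior of \cite{SD} is not asymptotically conical.

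The existence of the gauged string is a separate problem. In flat space it is proved for every value of the Higgs coupling \cite{BC}. With gravity, the proofs that we know concern self-dual models \cite{KK,Yang}, where the field equations reduce to one scalar equation. Other couplings have been treated by asymptotic analysis and numerically \cite{Garf,CLV}.

In this paper we treat both problems for the full gauged model. Theorem~\ref{thm1} classifies the regular strings by one covector on the axis, with no assumption at infinity. Theorem~\ref{thm2} gives a necessary and sufficient condition for a conical string to exist. Theorem~\ref{thm3} provides complete spinning strings without CTC's.

We borrow several ideas. The conserved quantities associated with linear changes of the Killing coordinates were used by Cl\'ement \cite{Cl} in three-dimensional Einstein--Maxwell theory. Our variational problem is a cylindrical version of the mass functional for gravitating monopoles \cite{NWP}, with Thorne's C-energy \cite{Th} in place of the mass. The null-current solutions are relatives of travelling waves on strings \cite{GV} and of gyratons on the Melvin universe \cite{gyr}.

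Section 2 fixes the conformal gauge and section 3 reduces the field equations. Section 4 follows the solutions outward from the axis. Section 5 constructs the complete strings.

\section{Conformal dilaton gravity and the Einstein gauge}

In terms of the real dilaton $\omega$, the action of \cite{SD} is
\begin{equation}
{\cal S}=\int d^4x\sqrt{-\tilde g}\Bigl\{\frac{\omega^2-\frac16\kappa^2|\tilde\Phi|^2}{2\kappa^2}\tilde R+\frac{3}{\kappa^2}(\partial\omega)^2-\frac12|D\tilde\Phi|^2-\frac14F^2-V(|\tilde\Phi|,\omega)\Bigr\},
\end{equation}
with $\kappa^2=8\pi G$ and $D=\partial+ieA$. Conformal invariance requires $V$ to be homogeneous of degree four. We include the cosmological term in $V$.

We assume that gravity is attractive, $\omega^2>\frac16\kappa^2|\tilde\Phi|^2$. A Weyl transformation then leads to the standard Einstein gauge (see e.g.\ \cite{BST})
\begin{equation}
\omega=\cosh\frac{\chi}{\sqrt6},\qquad \kappa\tilde\Phi=f(\chi)e^{i\theta},\qquad f(\chi)=\sqrt6\,\sinh\frac{\chi}{\sqrt6}.
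\end{equation}
Take $\kappa/e$ as the unit of length, and put $\cA=d\theta+eA$ and $U(\chi)=\kappa^4V/e^2$. Up to a constant factor the Lagrangian becomes
\begin{equation}\label{lag}
\tfrac12R-\tfrac12(\partial\chi)^2-\tfrac12f^2\cA^2-\tfrac14(d\cA)^2-U(\chi).
\end{equation}
Throughout, $U$ is smooth and even, with
\begin{equation}\label{hyp}
U\ge0,\qquad U(0)>0 .
\end{equation}
The first inequality gives the dominant energy condition, and hence the weak one, for every solution. The second holds for every non-negative symmetry-breaking potential.

Distances, curvature and energy conditions refer to the Einstein gauge. The physical metric of \cite{SD} differs by the factor $\cosh^2(\chi/\sqrt6)$. It has the same CTC's, and the same radial completeness when $\chi$ is bounded.

We shall use only that $f$ is smooth and odd with $f_\chi\ge f_\chi(0)=1$. The Einstein--abelian Higgs model, $f=\chi$, is therefore included.

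\section{Conformal Higgs gravity on stationary cylindrical spacetimes}

\subsection{The field equations}

Consider
\begin{equation}\label{ans}
ds^2=d\rho^2+h_{ab}(\rho)\,dx^adx^b,\qquad \cA=\cA_a(\rho)\,dx^a,\qquad \chi=\chi(\rho),
\end{equation}
where $x^a=(x^i,\varphi)$, $x^i=(t,z)\in\mathbb R^2$, $\varphi$ has period $2\pi$, and $h$ is Lorentzian. The ansatz of \cite{SD} has in addition $h_{tz}=h_{\varphi z}=\cA_z=0$. With a prime for $d/d\rho$, put
\[
W=\sqrt{-\det h},\qquad \cK=\tfrac12h^{-1}h',\qquad \Pi^a=Wh^{ab}\cA_b',\qquad P=\cA_\varphi .
\]
Since $R^a{}_b=-(W\cK^a{}_b)'/W$, the field equations of (\ref{lag}) are\footnote{We derive them directly from the action. Some gauge-field terms differ in sign or normalization from those printed in \cite{SD}.}
\begin{align}
(W\cK^a{}_b)'&=-f^2W\cA^a\cA_b-\Pi^a\cA_b'+\delta^a_b\bigl(\tfrac12\Pi^c\cA_c'-WU\bigr),\label{ein}\\
(\Pi^a)'&=f^2W\cA^a,\label{max}\\
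(W\chi')'&=W\bigl(ff_\chi\,\cA^a\cA_a+U_\chi\bigr),\label{sca}\\
({\rm tr}\,\cK)^2-{\rm tr}\,\cK^2&=\chi'^2+h^{ab}\cA_a'\cA_b'-f^2\cA^a\cA_a-2U.\label{con}
\end{align}

A \emph{regular string} is a solution with $\chi\not\equiv0$ whose metric, gauge field and scalar field are smooth on the axis $\rho=0$. We continue it to its maximal interval $[0,\rho_*)$ and call it \emph{radially complete} if $\rho_*=\infty$.

After a linear change of the $x^i$ and a shift of $\varphi$ by a linear function of them, smoothness gives
\begin{equation}\label{axis}
\begin{gathered}
h_{ij}=\eta_{ij}+O(\rho^2),\qquad h_{i\varphi}=O(\rho^4),\qquad h_{\varphi\varphi}=\rho^2+O(\rho^4),\\
\cA_i=w_i+O(\rho^2),\qquad P=n+\tfrac12B_0\rho^2+O(\rho^4),\qquad \chi=O(\rho^{|n|}).
\end{gathered}
\end{equation}
Here $\eta_{ij}={\rm diag}(-1,1)$ and $n$ is the winding number. The constant covector $w=w_idx^i$ is defined up to Lorentz transformations of $(t,z)$. We write $w^i=\eta^{ij}w_j$ and $s=w^iw_i$. In the ansatz of \cite{SD}, $w$ is zero or timelike.

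\subsection{The spin-mass relation for gauged strings}

By (\ref{max}), the first two terms on the right of (\ref{ein}) equal $-(\Pi^a\cA_b)'$. The trace-free part of $W\cK^a{}_b+\Pi^a\cA_b$ is therefore constant. On the axis, $W\cK^a{}_b\to\delta^a_\varphi\delta^\varphi_b$ and $\Pi^a\to B_0\delta^a_\varphi$. Hence
\begin{equation}\label{first}
W\cK^a{}_b+\Pi^a\cA_b=\delta^a_\varphi\,\sigma_b+\zeta(\rho)\,\delta^a_b,\qquad \sigma=(1+nB_0)\,d\varphi+B_0w,
\end{equation}
where $\zeta=\int_0^\rho(\frac12\Pi^c\cA_c'-WU)\,d\rho=O(\rho^2)$.

In the variables of \cite{SD}, the component $(a,b)=(\varphi,t)$ reads
\begin{equation}
\frac1b\Bigl[\bigl(\omega^2-\tfrac16\kappa^2|\tilde\Phi|^2\bigr)\partial_rJ+\frac{2\kappa^2}{e}P_0\bigl(\partial_rP+eJ\,\partial_rP_0\bigr)\Bigr]={\rm const}.
\end{equation}
For $P=P_0=0$ this is their spin-mass relation.

We also have $WT^t{}_\varphi=(\Pi^tP)'$. In our units, the charge and the angular momentum per unit length inside radius $\rho$ are thus $2\pi\Pi^t$ and $2\pi\Pi^tP$, up to the sign convention for charge. The latter is the cylindrical form of a known surface formula \cite{BR}.

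\subsection{The interior of the string}

Let $\rho_1$ be the first positive zero of $h_{\varphi\varphi}$, or $\rho_1=\rho_*$ if there is none. Define $K>0$ on all of $[0,\rho_*)$ by $K'/K=\zeta/W$ and $K(0)=1$.

\begin{proposition}\label{prop}
On $(0,\rho_1)$ every regular string has the form
\begin{equation}\label{normal}
h=K^2\bigl(\eta_{ij}-Hw_iw_j\bigr)dx^idx^j+L^2(d\varphi-\Omega w)^2,\qquad \cA=u\,w+P(d\varphi-\Omega w).
\end{equation}
Moreover $\Pi^i=Qw^i$ and $W=K^2LZ$, where $Z=\sqrt{1-sH}$. If $w\ne0$, then
\begin{equation}\label{red}
Q'=\frac{f^2Lu}{Z},\qquad u'=\Bigl(1+\frac{2P^2}{L^2}\Bigr)\frac{QZ}{L},\qquad \Omega'=\frac{2PQZ}{L^3},\qquad H'=\frac{2uQZ}{K^2L},
\end{equation}
with $u=1$ and $Q=\Omega=H=0$ on the axis. The functions $u$, $Q$ and $H$ are positive and nondecreasing, and
\begin{equation}\label{growth}
(uQ)'\ge2|f|\,uQ .
\end{equation}
\end{proposition}

\begin{proof}
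Where $h_{\varphi\varphi}=L^2>0$ we can write $h=q_{ij}dx^idx^j+L^2\vartheta^2$ and $\cA=u_idx^i+P\vartheta$, with $\vartheta=d\varphi-\Omega_idx^i$. Put $X_j=\partial_j+\Omega_j\partial_\varphi$ and
\[
\pi_j=q_{jk}\Pi^k=W(u_j'-P\Omega_j').
\]
We have $h'(X_j,\partial_\varphi)=-L^2\Omega_j'$ and $h'(X_j,X_k)=q_{jk}'$. The rows $a=i$ of (\ref{first}), applied to $\partial_\varphi$ and $X_k$, therefore give
\begin{equation}\label{rows}
\Omega_j'=\frac{2P\pi_j}{WL^2},\qquad q_{jk}'=\frac2W\bigl(\zeta q_{jk}-\pi_ju_k\bigr).
\end{equation}
Together with $(\Pi^i)'=f^2Wq^{ij}u_j$, they imply
\begin{equation}\label{lin}
u_j'=\Bigl(1+\frac{2P^2}{L^2}\Bigr)\frac{\pi_j}{W},\qquad \pi_j'=\frac2W\bigl(\zeta-u_k\Pi^k\bigr)\pi_j+f^2Wu_j .
\end{equation}
For the given solution, regard (\ref{lin}) as a linear system. Its coefficients do not depend on $j$.

Let $m^j$ be a constant vector with $w_jm^j=0$. Then $\bar u=u_jm^j$ and $\bar\pi=\pi_jm^j$ solve (\ref{lin}) and vanish on the axis. The coefficient of $\pi_j$ in the second equation is $O(\rho)$, so near the axis
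\[
|\bar\pi(\rho)|\le C\max_{[0,\rho]}|\bar u|\int_0^\rho f^2W\,d\rho .
\]
By (\ref{axis}), $f^2=O(\rho^2)$ if $n\ne0$, and $P=O(\rho^2)$ if $n=0$. In both cases $|\bar u'|\le C\rho\max_{[0,\rho]}|\bar u|$. Thus $\bar u=\bar\pi=0$ near the axis, and then on all of $(0,\rho_1)$.

It follows that $u_j$ and $\pi_j$ are multiples of $w_j$. By (\ref{rows}), $\Omega_j$ is a multiple of $w_j$ and $(K^{-2}q_{jk})'$ is a multiple of $w_jw_k$. This proves (\ref{normal}). Since $\det q=-K^4Z^2$ and $q^{ij}w_j=w^i/(KZ)^2$, equations (\ref{max}), (\ref{rows}) and (\ref{lin}) reduce to (\ref{red}).

By uniqueness for (\ref{sca}), $\chi$ does not vanish on any interval. Positivity and monotonicity then follow from (\ref{red}). Finally,
\[
(uQ)'\ge Q^2Z/L+f^2u^2L/Z\ge2|f|uQ.\qedhere
\]
\end{proof}

\section{The exterior of a regular string}

\subsection{Classification without boundary conditions}

\begin{theorem}\label{thm1}
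Assume (\ref{hyp}). Every regular string belongs to one of four classes.
\begin{enumerate}
\item[(a)] $w=0$. The string is static and boost invariant, and has no CTC's.
\item[(b)] $w$ is timelike. Then $\rho_1<\infty$. Either $h_{\varphi\varphi}$ changes sign at $\rho_1$, so that CTC's occur, or $\rho_1=\rho_*$ and the curvature is unbounded in a parallel frame along the radial geodesics.
\item[(c)] $w$ is spacelike. Then $\rho_*<\infty$.
\item[(d)] $w$ is null and nonzero. There are no CTC's, and $K,L,P,\chi$ are the functions of a string of class (a). If $\rho_*=\infty$, the charge per unit length is infinite.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: zeros of $\ell=h_{\varphi\varphi}$.} Suppose $\rho_1<\rho_*$. Both $W=K^2LZ$ and $K$ have positive limits at $\rho_1$, so $Z\to\infty$. Since $H\ge0$, this requires $s<0$. Boost so that $w=w_tdt$. Then $h^{tz}=0$ and $h^{tt}=-(KZ)^{-2}\to0$. At $\rho_1$ we therefore have $Wh^{t\varphi}P'=\Pi^t\ne0$, so $P'(\rho_1)\ne0$.

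Lowering the index in (\ref{first}) gives, on all of $(0,\rho_*)$,
\[
\tfrac12\ell'+PP'=(\sigma_\varphi+\zeta)\,\ell/W .
\]
If $\ell'(\rho_1)=0$, this identity gives $P(\rho_1)=0$, and its derivative gives $\ell''(\rho_1)=-2P'^2<0$. That is impossible, because $\ell>0$ to the left of $\rho_1$. Hence $\ell'(\rho_1)<0$, and the $\varphi$-circles just beyond $\rho_1$ are CTC's.

For $s\ge0$ we have shown that $\rho_1=\rho_*$. Statement (a) now follows from (\ref{normal}), with $t$ as a time function.

\emph{Step 2: the Hamiltonian constraint.} Let $w=0$ or $s\ne0$. Boost so that $w$ is a multiple of $dt$ or of $dz$. Then $q={\rm diag}(-N^2,M^2)$, where $(N,M)=(KZ,K)$ for $s<0$ and $(N,M)=(K,KZ)$ otherwise. Put
\[
l=L'/L,\qquad k=M'/M,\qquad \Theta=l+k,\qquad Y=|s|uQ/W .
\]
From (\ref{red}), $Z'/Z=-suQ/W$. For either sign of $s$ it follows that
\begin{equation}\label{W}
N'/N=k+Y,\qquad W'/W=Y+2k+l .
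\end{equation}
The Hamiltonian constraint on a slice of constant $t$ is
\begin{equation}\label{ham}
\Theta'+\tfrac12\Theta^2+\tfrac12(l^2+k^2)=\frac{L''}{L}+\frac{M''}{M}+lk=-\epsilon-\frac{|s|L^2\Omega'^2}{4K^2Z^2}.
\end{equation}
The last term comes from the extrinsic curvature of the slice if $s<0$, and from its intrinsic twist if $s>0$. The energy density is
\begin{equation}\label{eps}
\epsilon=\frac{\chi'^2}{2}+U+\frac{P'^2+f^2P^2}{2L^2}+\frac{|s|}{2K^2}\Bigl(\frac{Q^2}{L^2}+\frac{f^2u^2}{Z^2}\Bigr)\ \ge\ \frac{\chi'^2}{2}+U+|f|Y .
\end{equation}

Suppose $\rho_1=\infty$. Since $\Theta'\le-\frac12\Theta^2$, a negative value of $\Theta$ would lead to blow-up at finite $\rho$. So $\Theta\ge0$, and integration of (\ref{ham}) gives
\begin{equation}\label{finite}
\int_1^\infty\Bigl(\tfrac12\bigl(l^2+k^2+\chi'^2\bigr)+U+|f|Y\Bigr)d\rho\le\Theta(1).
\end{equation}
Choose $\delta>0$ with $U\ge\frac12U(0)$ for $|\chi|\le2\delta$. By (\ref{finite}), the oscillation of $\chi$ on $[\rho,\rho+1]$ tends to zero, and so does the integral of $U$ over that interval. Hence
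\begin{equation}\label{gap}
|f|\ge|\chi|\ge\delta\quad\text{for all large }\rho .
\end{equation}
In particular $Y$ is integrable at infinity. If $s\neq0$, then $Y>0$, and (\ref{growth}) and (\ref{W}) give
\[
(\ln Y)'\ge2\delta-Y-2k-l
\]
for large $\rho$. The integrals of $k$ and $l$ are $O(\sqrt\rho)$, by (\ref{finite}) and the Cauchy--Schwarz inequality. So $Y$ grows exponentially, a contradiction. We conclude that $\rho_1<\infty$ whenever $s\ne0$. With step 1, this proves (c).

\emph{Step 3: the singular end.} Let $s<0$ and $\rho_1=\rho_*<\infty$. Suppose that the curvature is bounded in a parallel orthonormal frame $(e_0,e_1,e_2,\partial_\rho)$ along a radial geodesic. The Killing vectors $\partial_a$ are Jacobi fields, so their frame components are bounded together with two derivatives. Thus $h$ and $h'$ have limits at $\rho_*$, and $W$, the determinant of these components, is Lipschitz.

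The bounded quantity $T(e_0,e_0)$ is $U$ plus a sum of squares. It bounds $\chi'$ and the frame components of the vector $E^a=\Pi^a/W$. If $W(\rho_*)>0$, then $\chi,\chi',\cA,\cA'$ are all bounded and the solution continues past $\rho_*$. So $W(\rho_*)=0$ and $W\le C(\rho_*-\rho)$.

The unit vector $\partial_z/K$ is parallel along the geodesic. Therefore
\[
|w^t|\,Q=|\Pi^t|=|{\rm vol}_h(E,\partial_\varphi,\partial_z)|\le CK ,
\]
and $K$ is bounded away from zero as well as from infinity. Since $Z\ge1$, we get $L\le C(\rho_*-\rho)$. On the other hand, (\ref{ham}) and (\ref{eps}) with $M=K$ imply
\[
\Bigl(\frac{(KL)'}{K}\Bigr)'\le-L\epsilon\le-\frac{|s|Q^2}{2K^2L}.
\]
The right side is not integrable at $\rho_*$, so $(KL)'\to-\infty$. This contradicts $0<KL\le C(\rho_*-\rho)$ and completes (b).

\emph{Step 4: null $w$.} Now $Z=1$. The function $w_ix^i$ has a nowhere vanishing null gradient. It is strictly monotone along timelike curves, so none of them closes.

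Insert (\ref{normal}) into (\ref{sca}), (\ref{con}), the $\varphi$-component of (\ref{max}), the $(\varphi,\varphi)$-component of (\ref{ein}) and the equation for $\zeta=WK'/K$. Every term containing $u$, $\Omega$ or $H$ carries a factor $w^iw_i=0$. What remains is the full system for $w=0$.

If $\rho_*=\infty$, then (\ref{finite}) and (\ref{gap}) hold for this static string. So $L\ge e^{-C\sqrt\rho}$ for large $\rho$, and $uQ$ grows exponentially by (\ref{growth}). Were $Q$ bounded, $u$ would grow exponentially, and so would $Q'=f^2Lu$. Hence $Q\to\infty$.
\end{proof}

\begin{corollary}
A radially complete regular string without CTC's is static if its charge per unit length is finite. Within the ansatz of \cite{SD}, the condition on the charge is not needed.
\end{corollary}

The condition on CTC's cannot be dropped. Take $U=\frac14f^2+(f^2-f_0^2)^2$ with $f_0>0$. Equations (\ref{ein})--(\ref{con}) are then solved by $f\equiv f_0$ and the Som--Raychaudhuri metric \cite{SR},
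\[
ds^2=-\bigl(dt+\tfrac12f_0\rho^2d\varphi\bigr)^2+\rho^2d\varphi^2+d\rho^2+dz^2,\qquad \cA=\tfrac1{\sqrt2}\bigl(dt+\tfrac12f_0\rho^2d\varphi\bigr).
\]
This solution has $n=0$ and $\rho_*=\infty$, and its $\varphi$-circles are timelike for $\rho>2/f_0$.

\subsection{Matching to the vacuum solution}

The Ricci-flat exterior of \cite[eq.~(4.7)]{SD} can be written, with $\tau=t-c_6\varphi$ and $c_3c_4\ne0$, as
\begin{equation}\label{ext}
ds^2=-2(c_4r+c_5)\,d\tau^2\pm2c_3\,d\tau\,d\varphi+2e^{2c_1r+2c_2}(dr^2+dz^2).
\end{equation}

\begin{corollary}
No regular core without CTC's, in the ansatz of \cite{SD}, joins (\ref{ext}) with continuous fields and first derivatives.
\end{corollary}

\begin{proof}
In (\ref{ext}) the one-form $d\tau$ is null, so the $(t,\varphi)$ block of $\cK$ is nonzero and nilpotent. Thus $\cK$ is not diagonalizable. This property is unchanged by linear transformations of the $x^a$, by a change of radial coordinate and by a radial Weyl factor.

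A core with $w=0$ has diagonal $\cK$, so it cannot be joined to (\ref{ext}). A core with timelike $w$ has $\Pi^t\ne0$ out to and including $\rho_1$, whereas $\Pi^t=0$ in vacuum. The junction would have to lie beyond $\rho_1$, and the core would contain CTC's.
\end{proof}

For the global interiors of \cite{SD}, which have $\cA=0$, the same conclusion holds for imaginary $\omega$. That choice only changes the scalar and gauge terms in (\ref{lag}). The trace-free part of $W\cK$ is still constant, and it is diagonal on a regular axis.

\section{Complete solutions without CTC's}

In this section $n\ge1$. We assume that $U$ has a zero, and denote the smallest positive one by $v$. We call a string of class (a) \emph{conical} if $\rho_*=\infty$, $K$ has a finite positive limit and $L'\to\alpha>0$. Its angle deficit is $2\pi(1-\alpha)$.

\subsection{The angle deficit as a functional}

Write a static configuration as $\cA=P\,d\varphi$ and
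\begin{equation}\label{static}
ds^2=-N^2dt^2+e^{2\psi}dz^2+L^2\Bigl(\frac{dx^2}{\gamma^2}+d\varphi^2\Bigr),\qquad L=e^{x-\psi},\qquad N=\nu\gamma e^{-\psi}.
\end{equation}
Thus $x=\ln(ML)$ and $\gamma=(ML)'/M$, with $M=e^\psi$. Let a dot denote $d/dx$, and put
\[
\cT=\dot\psi^2+\frac{\dot\chi^2}{2}+\frac{\dot P^2}{2L^2},\qquad \cV=\frac{f^2P^2}{2}+L^2U .
\]
The Hamiltonian constraint is $\gamma'=-L(k^2+\epsilon)$, which becomes $\gamma\dot\gamma+\gamma^2\cT+\cV=0$. Up to a boundary term, the static action is the lapse times this constraint:
\begin{equation}\label{action}
I=-\int\nu\bigl(\gamma\dot\gamma+\gamma^2\cT+\cV\bigr)dx .
\end{equation}

Call $(\psi,\chi,P)\in H^1_{\rm loc}(\mathbb R)^3$ \emph{admissible} if $\int(\cT+\cV)\,dx<\infty$ and $P(-\infty)=n$. For such a triple define
\begin{equation}\label{nuy}
\nu(x)=\exp\Bigl(2\int_{-\infty}^x\cT\Bigr),\qquad y(x)=\frac1{\nu(x)}\Bigl(1-2\int_{-\infty}^x\nu\cV\Bigr),\qquad \Gamma=y(\infty).
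\end{equation}
These functions satisfy $\dot\nu=2\nu\cT$ and $\dot y=-2(y\cT+\cV)$. With $y=\gamma^2$, these are the equations obtained by varying $\gamma$ and $\nu$ in (\ref{action}). Let $\Gamma_*$ be the supremum of $\Gamma$ over all admissible triples.

Since $y\le1$, we have $\Gamma\ge1-2\int(\cT+\cV)$. For $\psi=0$ and $\rho=e^x$, this integral is $4G$ times the flat-space energy per unit length of the matter in (\ref{lag}). If $\mu_0$ is the infimum of that energy at winding number $n$, then
\begin{equation}\label{bound}
\Gamma_*\ge1-8G\mu_0 .
\end{equation}

\subsection{Existence of the gauged string}

\begin{theorem}\label{thm2}
A conical regular string with winding number $n$ exists if and only if $\Gamma_*>0$. In particular, one exists if $8G\mu_0<1$. The least angle deficit of such a string is $2\pi(1-\sqrt{\Gamma_*})$. It is attained by a string with $0\le\chi\le v$ and $\chi\to v$, for which $P$ decreases from $n$ to $0$.
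\end{theorem}

\begin{proof}
For a conical string, $\gamma=(KL)'/K$ decreases from $1$. By l'H\^opital's rule its limit is $\lim KL/\!\int_0^\rho K=\alpha$. So $x$ is a coordinate with range $\mathbb R$, and the constraint shows that the fields are admissible with $\Gamma=\alpha^2$. Hence $\Gamma_*\ge\alpha^2>0$. It remains to construct a string with $\alpha^2=\Gamma_*$ when $\Gamma_*>0$.

\emph{Step 1: a maximizer.} Take a maximizing sequence with $\Gamma\ge\Gamma_*/2$. Then $\nu(\infty)\le2/\Gamma_*$ and $\int\cV\le\frac12$, so $\int\cT$ is bounded too. When $\Gamma>0$, lowering $\cT$ and $\cV$ pointwise does not lower $\Gamma$. We may therefore replace $\chi$ by $\min(|\chi|,v)$ and truncate $P$ to $[0,n]$.

The functional is invariant under
\[
(\psi,\chi,P)(x)\mapsto\bigl(\psi(x+a)-a,\ \chi(x+a),\ P(x+a)\bigr).
\]
Since $\dot\psi$ is square integrable, $\psi(a)=a$ for some $a$, and we may assume $\psi(0)=0$. Then, uniformly along the sequence,
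\begin{equation}\label{tight}
|\psi(x)|\le C\sqrt{|x|},\qquad |P(x)-n|^2\le C\int_{-\infty}^xe^{2\xi+2C\sqrt{|\xi|}}\,d\xi .
\end{equation}
A subsequence converges weakly in $H^1_{\rm loc}$ and locally uniformly. By (\ref{tight}) the limit has $P(-\infty)=n$. Weak lower semicontinuity gives $\nu(x)\le\liminf\nu_j(x)$ for every $x\le\infty$. Fatou's lemma then gives $\int\nu\cV\le\liminf\int\nu_j\cV_j$. So the limit is admissible and has $\Gamma=\Gamma_*$.

\emph{Step 2: the field equations.} The function $\beta=\nu y$ decreases from $1$ to $\nu(\infty)\Gamma_*>0$. Hence $y$ is positive and nonincreasing, and
\[
\Gamma_*\le y\le\beta\le1,\qquad 1\le\nu\le1/\Gamma_* .
\]
Put $\gamma=\sqrt y$. For a compactly supported variation, the equation for $y$ gives
\[
\nu(\infty)\,\delta\Gamma=-2\int\nu\,(y\,\delta\cT+\delta\cV)\,dx .
\]
The maximizer is therefore a weak solution of
\begin{equation}\label{EL}
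(\beta\dot\psi)\dot{\ }=\frac{\beta\dot P^2}{2L^2}-\nu L^2U,\qquad
(\beta\dot\chi)\dot{\ }=\nu\bigl(ff_\chi P^2+L^2U_\chi\bigr),\qquad
\Bigl(\frac{\beta\dot P}{L^2}\Bigr)\dot{\ }=\nu f^2P .
\end{equation}
The right sides are locally integrable, so $\dot\psi,\dot\chi,\dot P$ are continuous. Repeated use of (\ref{nuy}) and (\ref{EL}) shows that all the fields are smooth in $x$.

Thus (\ref{action}) is stationary under variations of $\nu,\gamma,\psi,\chi$ and $P$. Since $ML=e^x$ has no critical point, every radial variation of the diagonal metric is one of these plus a radial diffeomorphism. The other components of the field equations vanish by the reflections of $t$, of $z$, and of $\varphi$ combined with $\cA\to-\cA$. All field equations therefore hold off the axis.

\emph{Step 3: the axis.} Let $x\to-\infty$. As $P\to n$, the function $f^2P$ is integrable there, so $\dot P=O(L^2)$ by (\ref{EL}). The right side of the first equation is then $O(L^2)$, which is $O(e^x)$ by (\ref{tight}). So $\beta\dot\psi$ has a limit, and this limit is zero because $\dot\psi$ is square integrable. Hence $\dot\psi=O(e^x)$ and $\psi$ converges. Repeating the estimate with $L=O(e^x)$ gives
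\[
\dot\psi,\ \dot P,\ P-n=O(e^{2x}).
\]

Both $\chi$ and $\dot\chi$ are square integrable near $-\infty$, so $\chi\to0$. With $d\xi=dx/\beta$, the scalar equation reads $\chi_{\xi\xi}={\cal M}\chi$, where ${\cal M}\to n^2\ge1$. The maximum principle gives $\chi=O(e^{x/2})$, and the equation then gives $\dot\chi=O(e^{x/2})$. Consequently $\nu-1$, $\beta-1$ and ${\cal M}-n^2$ are $O(e^x)$. An integrable perturbation of $\chi_{\xi\xi}=n^2\chi$ has a basis of solutions asymptotic to $e^{\pm n\xi}$, together with their derivatives. Hence
\[
\chi,\ \dot\chi=O(e^{nx}),\qquad \dot\nu,\ \dot\gamma,\ \gamma-1=O(e^{2x}).
\]

Define $\hat r$ by $d\ln\hat r=dx/\gamma$ and $\hat re^{-x}\to1$. The transverse metric becomes $(L/\hat r)^2(d\hat r^2+\hat r^2d\varphi^2)$. By the estimates above, the fields
\[
\Psi=\bigl(\ln N,\ \psi,\ \ln(L/\hat r),\ \chi e^{in\varphi},\ (P-n)\,d\varphi\bigr)
\]
are Lipschitz in Cartesian coordinates near $\hat r=0$.

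On the punctured disc they obey a system $\Delta\Psi={\cal F}(\Psi,\nabla\Psi)$, with the flat Laplacian and a smooth ${\cal F}$. For the first three fields, use the $tt$ and $zz$ components and the transverse trace of the Ricci equation. For the fourth, note that $\chi e^{i\theta}$ is a smooth coordinate for the target metric $d\chi^2+f^2d\theta^2$. For the last two, note also that $(P-n)\,d\varphi$ has zero flat divergence.

As $\nabla\Psi$ is bounded, the system holds weakly across the origin. Elliptic regularity gives $\Psi\in W^{2,p}$ for all $p<\infty$, and Schauder estimates then give $\Psi\in C^\infty$.

\emph{Step 4: infinity.} The solution has a smooth axis and $w=0$. Also $\chi\not\equiv0$, since $\int L^2U<\infty$. Proposition~\ref{prop} shows that $N/M$ is constant. So $K^2\propto NM=\nu\gamma$ has a finite positive limit as $x\to\infty$. It follows that $L$ is comparable to $e^x$ and that $\rho_*=\infty$.

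The right side of the first equation in (\ref{EL}) is integrable, so $\dot\psi\to0$ as before. Hence $L'=\gamma(1-\dot\psi)\to\sqrt{\Gamma_*}$.

Both $\dot\chi^2$ and $U(\chi)$ are integrable at $+\infty$, and $U>0$ on $[0,v)$. Therefore $\chi\to v$. Finally, $\beta\dot P/L^2$ is nondecreasing. It cannot become positive, because $P$ is bounded. So $P$ decreases, and its limit is zero because $f^2P^2$ is integrable.
\end{proof}

As an example, take the conformally invariant Higgs potential $V=\frac\lambda4(|\tilde\Phi|^2-\eta_0^2\omega^2)^2$ with $\lambda,\eta_0>0$.

\begin{corollary}
For this potential a conical regular string with winding number $n$ exists whenever
\begin{equation}\label{explicit}
8\pi G\eta_0^2\Bigl(\frac23+\frac{n^2}{6}+n\sqrt{\frac{2\lambda}{3e^2}}\Bigr)<1 .
\end{equation}
\end{corollary}

\begin{proof}
Here $U\le\frac{\lambda}{4e^2}(f^2-f_v^2)^2$, with $f_v^2=\kappa^2\eta_0^2/(1-\frac16\kappa^2\eta_0^2)$. Take $\psi=0$. Put $f=f_v\rho/a$ and $P=n(1-\rho^2/a^2)$ for $\rho=e^x\le a$, and $f=f_v$, $P=0$ beyond. Since $f_\chi\ge1$,
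\[
\int(\cT+\cV)\,dx\le f_v^2\Bigl(\frac14+\frac{n^2}{12}\Bigr)+\frac{n^2}{a^2}+\frac{\lambda f_v^4a^2}{24e^2}.
\]
Minimizing over $a$ gives $\Gamma_*\ge1-f_v^2\bigl(\frac12+\frac16n^2+n\sqrt{2\lambda/3e^2}\bigr)$. This is positive under (\ref{explicit}).
\end{proof}

The criterion is also monotone in the potential, since lowering $U$ does not lower $\Gamma_*$. For $f=\chi$ and $V=\frac\lambda4(|\Phi|^2-\eta_0^2)^2$, a conical string is known to exist at the self-dual value $\lambda=e^2/2$ when $4\pi G\eta_0^2n<1$ \cite{KK}. Theorem~\ref{thm2} extends this to all $0<\lambda\le e^2/2$.

\subsection{A spinning string obeying the energy conditions}

By Theorem~\ref{thm1}, a radially complete spinning string without CTC's must have null $w$. Such strings exist.

\begin{theorem}\label{thm3}
Let $(K,L,P,\chi)$ be a string constructed in Theorem~\ref{thm2}, and let $w\ne0$ be null. Then (\ref{normal}) and (\ref{red}), with $Z=1$, define a smooth solution on $\mathbb R^4$. It is geodesically complete, has no CTC's and satisfies the dominant energy condition. Its core carries nonzero angular momentum, and its total charge per unit length is infinite.
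\end{theorem}

\begin{proof}
The equations for $(u,Q)$ are now linear. In the variable $\xi=\rho^2$ we have $f^2L/\rho=\xi\,a_1(\xi)$ with $a_1$ smooth, and they become
\[
Q=\frac{\xi^2}{2}\int_0^1p\,a_1(p\xi)\,u(p\xi)\,dp,\qquad \frac{du}{d\xi}=a_2(\xi)\,\frac{Q}{\xi^2},
\]
with $a_2$ smooth. Picard iteration gives a solution with $u(0)=1$, and the equations show that it is smooth in $\xi$. By linearity it exists for all $\rho$. The functions $\Omega$ and $H$ follow by quadrature and are smooth in $\xi$, so the axis is regular.

By construction, the components of (\ref{ein}) and (\ref{max}) with upper index $i$ hold. The difference of the two sides of the Ricci equation is thus a symmetric tensor that annihilates the vectors $X_j$. It is a multiple of $\vartheta^2$, and it vanishes if its $(\varphi,\varphi)$-component does. That component and all the remaining equations are the static ones, by step 4 of the proof of Theorem~\ref{thm1}.

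The statements on CTC's and charge are Theorem~\ref{thm1}(d). The energy condition follows from $U\ge0$. The angular momentum inside radius $\rho$ is $2\pi w^tQP$, which is nonzero near the axis.

Consider finally a geodesic with affine parameter $\varsigma$ and conserved momenta $p_a$. With $p_w=w^ip_i$,
\[
\Bigl(\frac{d\rho}{d\varsigma}\Bigr)^2+\frac{p_\varphi^2}{L^2}={\rm const}-\frac{\eta^{ij}p_ip_j+2\Omega\,p_\varphi p_w+Hp_w^2}{K^2}.
\]
Since $H$ increases and $\Omega'/H'=PK^2/(uL^2)\to0$, the right side is bounded above. So $\rho$ stays bounded on bounded intervals of $\varsigma$. The same equation and the constancy of $p_i$ then bound all Cartesian components of the velocity. Hence the geodesic is complete.
\end{proof}

The last argument, with $w=0$, shows that the static strings of Theorem~\ref{thm2} are geodesically complete as well.

\section{Conclusions}

Conformal dilaton gravity admits gauged cosmic strings that are smooth from the axis to infinity, obey the dominant energy condition and have no CTC's. They need no junction and no self-duality. The range (\ref{explicit}) reaches symmetry-breaking scales of the order of the reduced Planck mass.

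Spin is much more restricted. With a regular axis and the reflection symmetry assumed in \cite{SD}, a spinning string meets CTC's or a curvature singularity at a finite distance, for every choice of the parameters. Without that symmetry one possibility remains, a null current along the string. It gives complete spinning solutions without CTC's, but these are not isolated objects, because their charge diverges.

Our results assume cylindrical symmetry, attractive gravity and (\ref{hyp}). We have not determined which of the two alternatives in Theorem~\ref{thm1}(b) occurs for given data on the axis. Uniqueness and dynamical stability of the conical strings also remain open.

\end{document}
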